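# Certifying the Hall conductivity from static ground-state correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

**The Hall response of an insulator can be estimated from static currents if its spectrum is assumed to consist of a single line, but the error of that estimate is uncontrolled. Here we remove the assumption. For gapped, number-conserving lattice systems with finite-range interactions, we prove that equal-time correlations confine the Hall conductivity to an interval whose center and width are both measurable. The formula contains neither the Hamiltonian nor the gap, and it applies to fractional states. Its simplest version uses five numbers built from densities and bond currents. Adding observables gives nested intervals that shrink to the exact Kubo value at explicit rates. For the lowest Harper–Hofstadter band at small flux $\alpha$, the simplest interval has width of order $\alpha^4$, whereas the single-frequency estimate is biased at order $\alpha^2$. We also show that no finite set of the commutator coefficients underlying that estimate can, by itself, constrain the Chern number.**

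## Introduction

Cold-atom experiments have determined Hall responses by applying a force, a circular drive or a change of flux [1]. Bond currents can now be read out locally [2], so it is natural to ask what an unperturbed ground state reveals about transport, and with what certainty.

Palm, Impertro, Aidelsburger and Goldman [3] proposed a scheme of this kind. They model the current–current correlator as one damped oscillation and fix its parameters from three static coefficients $c_0,c_1,c_2$. The resulting Chern marker performs well in their simulations of nearly flat bands. It has no error bound, however, and no convergent extension to general insulators is given.

Other equilibrium approaches leave related gaps. The projector marker [4] and a recent marker built from energy-resolved currents [5] are formulated for free fermions. Krylov expansions [6] and formulas based on modular flow or randomized measurements [7] allow interactions, but do not supply a measurable bound on their systematic error. Kapustin and Sopenko [8] proved that the Hall conductance is locally computable and determined by the state. Their observable is built by quasi-adiabatic evolution and acts on a whole disc of sites. Onishi and Fu [9] bounded $|\sigma_{\rm H}|$ by the static structure factor. That bound is rigorous and measurable, but it always allows $\sigma_{\rm H}=0$.

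In this work, we derive two-sided bounds that can exclude zero and that become arbitrarily tight. The idea is that $\sigma_{\rm H}$ is the only unknown in a positive matrix whose other entries are all equal-time correlations. To our knowledge, this is the first convergent scheme in which static few-body data determine both the Hall conductivity of an interacting system and a rigorous error bar.

Several tools are borrowed. Gram-matrix bounds are familiar from quantum chemistry and the many-body bootstrap [10]. The link between the structure factor and the quantum metric is known [9,11], as are Cauchy–Schwarz inequalities between optical sum rules, including in magnetic crystals [12]. Our simplest bound combines two inequalities of that type. Nested commutators and Chebyshev filters have been used in counterdiabatic driving and in the study of gapped states [13].

## Results

**Setting and static data.** We set $\hbar$, the charge and the lattice spacing to one. Each site of $\mathbb Z^2$ has a finite-dimensional bosonic or fermionic Hilbert space, with particle number $0\le\hat n_r\le\bar n$. Distances are measured in the maximum norm. A *local operator* always means a finitely supported, number-conserving operator.

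The Hamiltonian is a sum of local terms, $H=\sum_Zh_Z$. Each support $Z$ has at most $k$ sites and diameter at most $D$, and $\sum_{Z\ni r}\|h_Z\|\le E$. We write $\lambda=2kE$, $\mathcal L=[H,\cdot\,]$ and $\langle A;A'\rangle=\langle A^\dagger A'\rangle-\langle A^\dagger\rangle\langle A'\rangle$. The infinite-volume ground state has a bulk gap $\Delta>0$, meaning that

$$\langle A^\dagger\mathcal LA\rangle\ge\Delta\,\langle A;A\rangle\quad\text{for all local }A.\tag{1}$$

This condition is compatible with topological degeneracy on a torus and with gapless edges.

Until the last paragraph of the Results, $H$ and the state are periodic, possibly up to gauge transformations, with an arbitrary unit cell. An overline averages the site $r$ over that cell. The quantity $\sigma_{\rm H}={\sf Ch}/2\pi$ is the cell average of the Kubo marker of Ref. [3], and $j_a(r)$, with $a=x,y$, is the current density; see the Methods.

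Choose any finite list of periodic families of local operators $O_i(r)$, which we call *probes*. The data are

$$
\begin{aligned}
g_{ab}&=-\tfrac12\,\overline{\sum\nolimits_{r'}(r'-r)_a(r'-r)_b\,\langle\hat n_{r'};\hat n_r\rangle},\\
B_{ai}&=\overline{\sum\nolimits_{r'}(r'-r)_a\,\langle\hat n_{r'};O_i(r)\rangle},\\
S_{ii'}&=\overline{\sum\nolimits_{r'}\langle O_i(r');O_{i'}(r)\rangle}.
\end{aligned}\tag{2}
$$

All three are equal-time quantities, and the sums converge exponentially.

**A two-sided bound on the Hall conductivity.** With $S^+$ the pseudoinverse of $S$, define

$$P=BS^+B^\dagger,\qquad\tilde\sigma=2\,{\rm Im}\,P_{xy},\qquad\delta=2\sqrt{\det(g-{\rm Re}\,P)}.\tag{3}$$

*Theorem 1. For every choice of probes,*

$$|\sigma_{\rm H}-\tilde\sigma|\le\delta.\tag{4}$$

*Enlarging the list of probes gives an interval contained in the previous one.*

Without probes, Eq. (4) is the structure-factor bound of Ref. [9] in determinant form. Probes move the center of the interval and reduce its width. The matrix $P$ is the part of the polarization fluctuations that the probes account for, and $\delta$ measures the remainder. A poor choice of probes, or a wrong model of the experiment, can widen the interval but cannot invalidate it.

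**The bound from densities and bond currents.** Take the two probes $j_x$ and $j_y$. With fourfold rotation symmetry, the data reduce to five real numbers:

$$g_0=g_{xx},\quad s=S_{xx},\quad c_0={\rm Im}\,S_{xy},\quad\tau={\rm Im}\,B_{xx},\quad\mu=-B_{xy}.$$

Here $c_0$ is the leading coefficient of Ref. [3]. For nearest-neighbor hopping with density interactions, $-2\tau$ is the mean kinetic energy of a bond. Theorem 1 becomes

$$\boxed{\ \frac{2(\tau+\mu)^2}{s+c_0}-2g_0\ \le\ \sigma_{\rm H}\ \le\ 2g_0-\frac{2(\tau-\mu)^2}{s-c_0}\ }\tag{5}$$

where $0/0$ is read as zero. The two sides coincide when each circular polarization is absorbed at no more than one frequency. Equation (5) therefore gives the exact answer in the single-line situation that motivates Ref. [3], and it remains valid outside it.

**Convergence for interacting systems.** Let $\delta_M$ be the half-width obtained from the $2M$ probes $\mathcal L^mj_a$ with $0\le m<M$. We call this level $M$. Let $T_M$ denote the Chebyshev polynomial of degree $M$.

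*Theorem 2. (i) For every system satisfying Eq. (1),*

$$\delta_M\le9(D\bar n)^2\,\frac\lambda\Delta\,\exp\!\left[-4M\,{\rm arsinh}\sqrt{\frac{\Delta}{6M\lambda}}\right].\tag{6}$$

*(ii) If the total current excites only frequencies in $[\omega_0-\Gamma,\omega_0+\Gamma]$, with $0<\Gamma<\omega_0$, then*

$$\delta_M\le\frac{{\rm tr}\,g}{T_M(\omega_0/\Gamma)^2}.\tag{7}$$

*Such an interval exists for every free-fermion insulator, so convergence is then exponential in $M$.*

*(iii) If the probes span all local operators within distance $\ell$ of the reference site, then $\delta\le Ce^{-c\ell}$, with $C,c>0$ independent of $\ell$.*

At level one, Eq. (7) gives $\delta_1\le(\Gamma/\omega_0)^2\,{\rm tr}\,g$. The uncertainty is thus of second order in the linewidth.

For $\Delta\le\lambda$, Eq. (6) reaches a small accuracy $\varepsilon$ at

$$M=O\!\left(\frac\lambda\Delta\ln^2\frac{\lambda}{\Delta\varepsilon}\right).$$

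Each correlator then involves at most $2Mk$ sites. Up to logarithms, this number is linear in $1/\Delta$. A quasi-adiabatic observable fills a disc of radius $\propto1/\Delta$, so its number of sites is quadratic.

The Hamiltonian need not be known to attain Eq. (6). By nesting, it suffices to use all local operators acting on at most $Mk$ sites within distance $MD$.

**Analytical study I: The Harper–Hofstadter insulator.** The cell-averaged coefficients of Ref. [3] are

$$c_m={\rm Im}\Big[(-i)^m\,\overline{\sum\nolimits_{r'}\langle j_x(r');\mathcal L^mj_y(r)\rangle}\Big].\tag{8}$$

With fourfold symmetry the odd coefficients vanish, and the single-frequency estimate is $\sigma_{\rm sf}=-2c_0^2/c_2$. We compare it with Eq. (5) on the main benchmark of that work.

*Proposition 1. For free fermions filling the lowest Harper–Hofstadter band at flux $\alpha=1/q$, as $q\to\infty$,*

$$\frac{\sigma_{\rm sf}}{\sigma_{\rm H}}-1=\frac{2\pi^2}{3}\alpha^2+O(\alpha^3),\qquad\frac{\delta_1}{|\sigma_{\rm H}|}=\frac{3\pi^4}{160}\alpha^4+O(\alpha^5).\tag{9}$$

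The guaranteed error of Eq. (5) is smaller, by two powers of $\alpha$, than the actual error of the ansatz. The reason is that the leading lattice correction is a line at three times the cyclotron frequency, with the opposite circular polarization. This line biases $c_0$ and $c_2$. It does not widen Eq. (5), which treats the two polarizations separately. The expansions are asymptotic and should not be used at large flux.

**Analytical study II: What the coefficients $c_m$ cannot detect.** Consider disconnected $2\times2$ plaquettes, each holding one particle and threaded by a flux $0<|\Phi|<\pi$. This insulator is trivial, yet the single-frequency estimate is

$$2\pi|\sigma_{\rm sf}|=\frac\pi8\,|\sin(\Phi/2)|.$$

Equation (5) returns $\sigma_{\rm H}=0$ with zero width. No better ansatz based on finitely many $c_m$ can remove such failures in general.

*Proposition 2. For every $M$ and every integer $K$, there is a periodic, gapped, multilayer free-fermion model with nearest-neighbor hopping for which ${\sf Ch}=K$ and $c_0=\dots=c_M=0$.*

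The gap and the number of layers depend on $M$ and $K$. Any scheme using finitely many $c_m$ therefore needs further information. In Theorem 1, that information is supplied by the measured fluctuations in Eq. (2).

**Protocol for inhomogeneous systems and finite data.** We now drop periodicity. Let the probes have uniformly bounded norm and range. In Eq. (2), average $r$ over an $L\times L$ window $\Lambda$ and keep only $|r'-r|\le R$. Let $\sigma_\Lambda$ be the window average of the Kubo marker. For any complex matrix $W$ with one row per probe and two columns, set

$$P_W=BW+(BW)^\dagger-W^\dagger SW.$$

*Theorem 3. Under Eq. (1),*

$$\big|\sigma_\Lambda-2\,{\rm Im}(P_W)_{xy}\big|\le{\rm Re}\,{\rm tr}(g-P_W)+C\left(L^{-1}+e^{-cR}\right).\tag{10}$$

*The constants depend only on $k,D,E,\bar n,\Delta,W$ and the bounds on the probes. For a periodic system averaged over its unit cell, the term $L^{-1}$ is absent.*

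One can estimate $W=S^+B^\dagger$ from a pilot run and then evaluate Eq. (10) on fresh data. Since the inequality holds for every $W$, noise in the pilot run does not affect its validity.

For a periodic system with fixed probes and fixed $W$, take $R=O(\ln\varepsilon^{-1})$. The endpoints are then sums of $O(R^2)$ connected correlators with weights $O(R^2)$. Estimating each to accuracy $O(\varepsilon/R^4)$ and applying Hoeffding's inequality locates both endpoints to within $\varepsilon$, at fixed confidence, with $\varepsilon^{-2}\,{\rm polylog}(1/\varepsilon)$ shots.

At level one in a Hubbard-type model, a correlator of disjoint sites or bonds needs only imaging and the double-well rotations of Ref. [2]. Overlapping terms require reduced states on at most three neighboring sites. For free fermions, Wick's theorem gives all the data from the one-body density matrix.

For hard-core bosons, the overlapping terms must be kept in their many-body form, because

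$$[\hat c_1^\dagger\hat c_2,\hat c_2^\dagger\hat c_3]=\hat c_1^\dagger(1-2\hat n_2)\hat c_3.$$

The reduction to one-body currents used for that case in Ref. [3] omits the factor $1-2\hat n_2$. Our results do not rely on that reduction.

## Discussion

We have shown that static correlations determine the Hall conductivity of a gapped lattice system together with its systematic uncertainty. No spectral ansatz, flat-band limit or weak-interaction assumption is needed.

One application is to certify fractionalization. For a unique gapped ground state in an invertible phase, ${\sf Ch}$ is an integer, and for bosons it is even [8]. A measured interval containing no such value therefore excludes every invertible phase. Theorem 2 guarantees that this happens at a finite level whenever ${\sf Ch}$ is fractional.

Three limitations remain. First, the theorems concern bulk ground states, and we make no claim about transport at nonzero temperature. Second, although Eq. (4) does not contain the gap, truncating the sums in Eq. (2) requires a bound on their tails, which a lower bound on the gap provides. Third, we have performed no simulations. In particular, we have not determined the level needed for the lattice Laughlin state at $\alpha=1/6$ studied in Ref. [3].

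## Methods

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

**Currents and the Kubo marker.** Let $\Omega$ be the ground-state vector in the Gelfand–Naimark–Segal representation of the number-conserving operators [14]. Write $|A)=(A-\langle A\rangle)\Omega$, so that $(A|A')=\langle A;A'\rangle$. Inner products are antilinear in the first argument.

On the closure of these vectors, the excitation energy $\mathcal E$ acts by $\mathcal E|A)=|\mathcal LA)$. Local vectors form a core for $\mathcal E$ [14], so Eq. (1) states that $\mathcal E\ge\Delta$.

Define the pair currents and the current density by

$$j_{r\to r'}=\sum_{Z\ni r,r'}\frac{i}{|Z|}[h_Z,\hat n_{r'}-\hat n_r],\qquad j_a(r)=\frac12\sum_{r'}(r'-r)_a\,j_{r\to r'}.\tag{11}$$

For nearest-neighbor hopping, $j_a(r)$ is the mean of the two adjacent bond currents. Cell averages thus agree with the convention of Ref. [3].

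Number conservation gives $i\mathcal L\hat n_r=-\sum_{r'}j_{r\to r'}$. Introduce the dipole vectors $p_{r\to r'}=-i\mathcal E^{-1}|j_{r\to r'})$ and $p_a(r)=-i\mathcal E^{-1}|j_a(r))$. The continuity equation becomes

$$|\hat n_r)=-\sum_{r'}p_{r\to r'},\qquad p_{r\to r'}=-p_{r'\to r}.\tag{12}$$

The Kubo marker of Ref. [3] is $-2\int_0^\infty dt\,t\sum_{r'}{\rm Im}\langle j_x(r',t)j_y(r)\rangle$, with the usual adiabatic regularization of each term. Since $\int_0^\infty te^{-i\omega t-0^+t}dt=-\omega^{-2}$, it equals

$$\sigma(r)=2\,{\rm Im}\sum_{r'}\big(p_x(r'),p_y(r)\big).\tag{13}$$

**Decay of correlations.** We need a variant of exponential clustering, which we prove by the standard Gaussian-filter method [15]. If $A$ and $A'$ have supports at distance $d$, then for $l=0,1,2$,

$$|(A|\mathcal E^{-l}|A')|\le C\,|{\rm supp}\,A|^2\,\|A\|\,\|A'\|\,e^{-cd}.\tag{14}$$

Call a quantity *small* if it obeys a bound of this form. We may assume $d>2D$.

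Write $\langle[A^\dagger(t),A']\rangle=\int e^{-i\omega t}d\kappa(\omega)$. The complex measure $\kappa$ is supported on $|\omega|\ge\Delta$ and has total variation at most $2\|A\|\|A'\|$. The quantity to be bounded is $\int_{\omega>0}\omega^{-l}d\kappa$.

Set $F_l(t)=\int\omega^{-l}e^{-i\omega t}d\kappa$ for $-1\le l\le2$. These functions are bounded, and $F_l'=-iF_{l-1}$. The Lieb–Robinson bound [15], applied to $A$ and $\mathcal LA$, makes $F_0$ and $F_{-1}$ small for $|t|\le d/v$, with $v$ a constant.

Suppose $F_{l-1}$ is small on this time interval. Then so is $F_l(t)-F_l(0)$. The Gaussian $G_d(t)=e^{-t^2/d}/\sqrt{\pi d}$ has weight at most $e^{-d/v^2}$ outside the interval. Moreover,

$$\int G_dF_l\,dt=\int\omega^{-l}e^{-\omega^2d/4}d\kappa$$

is small because of the gap. Hence $F_l(0)$ is small, and so is $F_l$ on the whole interval. This covers $l=1,2$ by induction.

Finally, replace ${\rm sgn}\,\omega$ by ${\rm erf}(\omega\sqrt d/2)$. Up to a small error,

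$$\int_{\omega>0}\omega^{-l}d\kappa=\frac{F_l(0)}2+\frac1{2\pi}\int e^{-t^2/d}\,\frac{F_l(-t)-F_l(t)}{2it}\,dt.$$

The quotient is at most $\sup_{|t'|\le|t|}|F_{l-1}(t')|$ in modulus. It is small for $|t|\le d/v$, and the Gaussian controls the remaining times. This proves Eq. (14).

**Proof of Theorems 1 and 3.** A *field* is a finite linear combination of the families $p_a(r)$ and $|O(r))$, where $O(r)$ has uniformly bounded norm and range. For two fields, define

$$\langle\!\langle u,u'\rangle\!\rangle=\frac1{L^2}\sum_{r\in\Lambda}\sum_{r'}\big(u(r'),u'(r)\big)=\frac1{L^2}\Big(\sum_{r\in\Lambda}u(r),\sum_{r\in\Lambda}u'(r)\Big)+O(L^{-1}).\tag{15}$$

The second equality follows from Eq. (14). In the periodic case, the left side equals the cell average whenever $\Lambda$ is a union of cells. Letting $L\to\infty$ then shows that the form is Hermitian and positive semidefinite. The same limit removes every $O(L^{-1})$ term below.

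Put $Q_{ab}=\langle\!\langle p_a,p_b\rangle\!\rangle$. By definition, $\sigma_\Lambda=2\,{\rm Im}\,Q_{xy}$ and $S_{ii'}=\langle\!\langle O_i,O_{i'}\rangle\!\rangle$. It remains to identify $B$ and $g$.

Let $f$ be a real affine function with gradient $e$, and let $p_e=\sum_ae_ap_a$. Let $\chi$ be $|A)$ or $\mathcal E^{-1}|A)$, with $A$ local. Equation (12) gives

$$\sum_{r'}f(r')\,(\hat n_{r'}|\chi)=\frac12\sum_{r',r''}[f(r'')-f(r')]\,(p_{r'\to r''},\chi)=\sum_{r'}\big(p_e(r'),\chi\big).\tag{16}$$

All sums converge absolutely by Eq. (14). Taking $\chi=|O_i(r))$ yields $B_{ai}=\langle\!\langle p_a,O_i\rangle\!\rangle$.

To identify $g$, set $Y_{rr''}(z)=\sum_{r'}[e\cdot(r'-z)]^2\,(\hat n_{r'}|p_{r\to r''})$. By Eq. (12),

$$e^{\sf T}ge=\frac1{2L^2}\sum_{r\in\Lambda}\sum_{r''}Y_{rr''}(r)=\frac1{4L^2}\sum_{r\in\Lambda}\sum_{r''}\big[Y_{rr''}(r)-Y_{rr''}(r'')\big]+O(L^{-1}).$$

The second step uses antisymmetry, and the error comes from links that leave $\Lambda$. The difference of the two squares is affine in $r'$, with gradient $2[e\cdot(r''-r)]e$. By Eq. (16), the bracket equals

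$$2\,e\cdot(r''-r)\sum_{r'}\big(p_e(r'),p_{r\to r''}\big).$$

Summing over $r''$ gives $e^{\sf T}ge=e^{\sf T}Qe+O(L^{-1})$ for every real $e$.

In the periodic case, the Gram matrix of the fields $p_x,p_y,O_1,O_2,\dots$ is therefore

$$\begin{pmatrix}Q&B\\B^\dagger&S\end{pmatrix}\ge0,\qquad Q=g+\frac{\sigma_{\rm H}}2\begin{pmatrix}0&i\\-i&0\end{pmatrix}.\tag{17}$$

The matrix $P$ is the Gram matrix of the orthogonal projections of $p_x,p_y$ onto the span of the probes. Hence $Q-P\ge0$, and in particular $g-{\rm Re}\,P\ge0$. Its determinant is

$$\det(Q-P)=\det(g-{\rm Re}\,P)-\tfrac14(\sigma_{\rm H}-\tilde\sigma)^2\ge0,$$

which is Eq. (4). The interval is exactly the set of trial values of $\sigma_{\rm H}$ for which $Q\ge P$. Adding probes increases $P$, so the intervals are nested. This proves Theorem 1.

For Theorem 3, take $\eta_a=p_a-\sum_iW_{ia}|O_i)$. The matrix $\langle\!\langle\eta_a,\eta_b\rangle\!\rangle$ equals $Q-P_W+O(L^{-1})$. By Eq. (15), it lies within $O(L^{-1})$ of a positive matrix $V$, and every such matrix obeys $2|{\rm Im}\,V_{xy}|\le{\rm tr}\,V$. Cutting the sums at distance $R$ costs $Ce^{-cR}$ by Eq. (14). This gives Eq. (10). ∎

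**Spectral measures and fourfold symmetry.** Consider a periodic system and a complex direction $e$. The spectral measures of $\mathcal E$ in the vectors $L^{-1}\sum_{r\in\Lambda}p_e(r)$ are positive and supported on $[\Delta,\infty)$.

For $l\ge1$, $\mathcal E^lp_e=-i|\mathcal L^{l-1}j_e)$ is a field. By Eq. (15), all moments of these measures therefore converge. A weakly convergent subsequence gives a positive measure $\nu_e$ on $[\Delta,\infty)$ such that

$$\langle\!\langle f_1(\mathcal E)p_e,f_2(\mathcal E)p_e\rangle\!\rangle=\int\overline{f_1}\,f_2\,d\nu_e$$

for all polynomials $f_1,f_2$. The moment bound in Eq. (20) below makes it unique. The frequencies in Theorem 2(ii) are those in the support of $\nu=\nu_x+\nu_y$, whose total mass is ${\rm tr}\,g$.

With fourfold symmetry, each Hermitian matrix $\langle\!\langle p_a,\mathcal E^lp_b\rangle\!\rangle$ commutes with a quarter turn. Its eigenvectors are then $(1,\mp i)/\sqrt2$, and we call the corresponding measures $\nu_\pm$. For the current probes, the matrices with $l=0,1,2$ are $Q$, $-iB$ and $S$. Thus

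$$
\begin{gathered}
\int d\nu_\pm=g_0\pm\frac{\sigma_{\rm H}}2,\qquad\int\omega\,d\nu_\pm=\tau\pm\mu,\qquad\int\omega^2d\nu_\pm=s\pm c_0,\\
c_{2l}=\frac{(-1)^l}2\int\omega^{2l+2}\,d(\nu_+-\nu_-),\qquad c_{2l+1}=0.
\end{gathered}\tag{18}
$$

The eigenvalues of $Q-P$ are

$$\rho_\pm=\min_z\int|1-z\omega|^2d\nu_\pm=g_0\pm\frac{\sigma_{\rm H}}2-\frac{(\tau\pm\mu)^2}{s\pm c_0}.$$

The conditions $\rho_\pm\ge0$ are Eq. (5), and $\delta_1=\rho_++\rho_-$.

**Proof of Theorem 2.** The level-$M$ probes span the fields $\mathcal E^lp_a$ with $1\le l\le M$. Orthogonal projection minimizes the residual, and $\delta\le{\rm tr}(Q-P)$. Hence

$$\delta_M\le\int|f|^2d\nu\qquad\text{whenever }\deg f\le M\text{ and }f(0)=1.\tag{19}$$

*Part (i).* We first bound the high-frequency weight, using the usual counting of nested commutators [16].

For even $m$, the operator $\mathcal L^mj_a$ is Hermitian. Applying the identity $B_{ai}=\langle\!\langle p_a,O_i\rangle\!\rangle$ to it and taking imaginary parts gives

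$$\int\omega^{m+1}d\nu_a=\frac1{2i}\,\overline{\langle[X_a,\mathcal L^mj_a(r)]\rangle},\qquad X_a=\sum_{r'}r'_a\,\hat n_{r'}.$$

By Eq. (11), $j_a(r)$ is a sum over $Z_0\ni r$ of terms with norm at most $D\bar n\|h_{Z_0}\|$. The $i$th commutator with $H$ acts on a support of at most $ik$ sites. It therefore multiplies the summed norm bound by at most $2ikE=i\lambda$. After $m$ commutators, this bound is $D\bar nE\,\lambda^mm!$.

For a local operator $A$ supported on one set $Z$, number conservation lets us move the origin of $X_a$ into $Z$. Since $\|[\hat n_r,A]\|\le\bar n\|A\|$, we get $\|[X_a,A]\|\le kD\bar n\|A\|$. Applying the Leibniz rule to the $m+1$ factors and summing over $a$ gives

$$\int\omega^{m+1}d\nu\le\tfrac12(D\bar n)^2\,(m+1)!\,\lambda^{m+1}\qquad(m\text{ even}).\tag{20}$$

Because $\omega\ge\Delta$ and $\sum_{m\text{ even}}(m+1)2^{-m}=20/9$,

$$\int e^{\omega/2\lambda}d\nu\le\frac2\Delta\int\omega\cosh\frac{\omega}{2\lambda}\,d\nu\le\frac{20}9(D\bar n)^2\frac\lambda\Delta.\tag{21}$$

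Now put $y=(\omega-\Delta)/(6M\lambda)$ and $y_0=\Delta/(6M\lambda)$, and choose

$$f(\omega)=\frac{T_M(1-2y)}{T_M(1+2y_0)}.$$

The squared numerator is at most one for $0\le y\le1$. For $y>1$, it is at most $(4y)^{2M}\le e^{3My}$. In both cases it is bounded by $e^{\omega/2\lambda}$.

The denominator equals $\cosh(2M\,{\rm arsinh}\sqrt{y_0})$, which is at least half the corresponding exponential. Equations (19) and (21) now give Eq. (6), since $80/9<9$.

*Part (ii).* Insert $f(\omega)=T_M((\omega_0-\omega)/\Gamma)/T_M(\omega_0/\Gamma)$ into Eq. (19). For free fermions, a current creates a single particle–hole pair. Its energy lies between $\Delta$ and the width of the one-body spectrum.

*Part (iii).* Here we use the quasi-adiabatic construction [8] as a trial operator. Let $j^{(\ell)}_a(r,t)$ be the current evolved with only those terms of $H$ that lie within distance $\ell\ge D$ of $r$. Set

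$$O_a(r)=-\int dt\,G_\ell(t)\int_0^tdt'\,j_a^{(\ell)}(r,t').$$

This family lies in the span of the probes and has norm $O(\sqrt\ell)$. With the full evolution, its vector would be $(1-e^{-\mathcal E^2\ell/4})p_a(r)$. The Lieb–Robinson bound controls the truncation for $|t|\le\ell/v$, and the Gaussian controls longer times. Therefore $\eta_a=p_a-|O_a)$ obeys $\|\eta_a(r)\|\le Ce^{-c\ell}$.

In $\langle\!\langle\eta_a,\eta_a\rangle\!\rangle$, use Cauchy–Schwarz for $|r-r'|\le4\ell$ and Eq. (14) beyond that distance. This gives

$$\delta\le\sum_a\langle\!\langle\eta_a,\eta_a\rangle\!\rangle\le Ce^{-c\ell}.\qquad∎$$

The last estimate on $\eta_a$ does not use periodicity. The first term on the right of Eq. (10) can thus be made arbitrarily small in inhomogeneous systems too, for large enough $L$ and $R$.

**Low-flux expansion (Proposition 1).** Let $\phi=2\pi\alpha$. In terms of kinetic momenta with $[\Pi_x,\Pi_y]=i\phi$, the one-body Hamiltonian is $h=-2J(\cos\Pi_x+\cos\Pi_y)$. The velocities are $2J\sin\Pi_x$ and $2J\sin\Pi_y$. Reversing the flux only exchanges $\nu_+$ and $\nu_-$.

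We expand around Landau levels, as in Ref. [17]. Set $\Pi_x-i\Pi_y=\sqrt{2\phi}\,\hat a^\dagger$ and $N=\hat a^\dagger\hat a$. Then $h=-4J+J\phi(2N+1)+O(\phi^2)$. The term of order $\phi^l$ has degree $2l$ in $\hat a,\hat a^\dagger$ and changes $N$ by multiples of four. The exact equation of motion is $[h,\hat a^\dagger]=2J\phi\,w$, with

$$w=\frac{\sin\Pi_x-i\sin\Pi_y}{\sqrt{2\phi}}=\hat a^\dagger-\frac\phi{12}\left(\hat a^3+3\hat a^\dagger\hat a\hat a^\dagger\right)+\frac{\phi^2}{480}\left(\hat a^{\dagger5}+\cdots\right)+O(\phi^3).\tag{22}$$

Here and below, dots denote terms that change $N$ by $+1$ or $-3$.

Removing off-diagonal terms order by order gives a formal unitary $U=\exp\sum_{l\ge1}\phi^lA_l$ for which $U^\dagger hU$ is a function of $N$. Each $A_l$ has degree at most $2l+2$ and changes $N$ by multiples of four, and $A_1$ is a real multiple of $\hat a^{\dagger4}-\hat a^4$. The term of order $\phi^l$ in $U^\dagger\hat a^\dagger U$ consequently has degree at most $2l+1$ and changes $N$ by $1$ modulo $4$:

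$$U^\dagger\hat a^\dagger U=\hat a^\dagger+\phi\beta_3\hat a^3+\phi^2(\beta_5\hat a^{\dagger5}+\cdots)+O(\phi^3).$$

Matching the coefficients of $\phi\hat a^3$ and $\phi^2\hat a^{\dagger5}$ in the transformed equation of motion gives

$$-3\beta_3=\beta_3-\tfrac1{12},\qquad5\beta_5=\beta_5-\tfrac14\beta_3+\tfrac1{480}.$$

Thus $\beta_3=1/48$ and $\beta_5=-1/1280$.

The two circular currents are proportional to $w$ and $w^\dagger$. By the equation of motion, the weights of $\nu_+$ and $\nu_-$ are then $|\langle n|U^\dagger\hat a^\dagger U|0\rangle|^2$ and $|\langle n|U^\dagger\hat aU|0\rangle|^2$, up to a common factor. They sit at $\omega_n=2J\phi n\,[1+O(\phi)]$, with $n=1,5,\dots$ for $\nu_+$ and $n=3,7,\dots$ for $\nu_-$. Relative to the line $n=1$, the weights are

$$\epsilon_3=3!\,\beta_3^2\phi^2=\frac{\phi^2}{384},\qquad\epsilon_5=5!\,\beta_5^2\phi^4=\frac{3\phi^4}{40960},$$

each up to a factor $1+O(\phi)$. All higher lines contribute $O(\phi^6)$.

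Equation (18) now yields

$$\frac{\sigma_{\rm sf}}{\sigma_{\rm H}}=\frac{(1-9\epsilon_3)^2}{(1-81\epsilon_3)(1-\epsilon_3)}+O(\phi^3)=1+\frac{\phi^2}6+O(\phi^3),$$

$$\frac{\rho_+}{|\sigma_{\rm H}|}=1+\epsilon_5-\frac{(1+5\epsilon_5)^2}{1+25\epsilon_5}+O(\phi^5)=\frac{3\phi^4}{2560}+O(\phi^5).$$

Choosing $z=1/\omega_3$ shows that $\rho_-/|\sigma_{\rm H}|=O(\phi^6)$. These are the expansions in Eq. (9).

It remains to justify the formal series on the lattice. At each quasimomentum, the $q\times q$ Bloch Hamiltonian is $h$ acting on functions of $\Pi_x$ that live on a grid of spacing $\phi$ and have twisted period $2\pi$. Periodizing a function on the line and sampling it on this grid intertwines $e^{i\Pi_x}$ and $e^{i\Pi_y}$ exactly.

Consider polynomials times the Gaussian in $\Pi_x/\sqrt\phi$. By Poisson summation, the normalized sampling map preserves their inner products up to $O(\phi^\infty)$, uniformly in quasimomentum. Taylor remainders are bounded in Schwartz seminorms of the scaled variable, so they keep their order under this map. Truncations of $U|n\rangle$ therefore give approximate Bloch eigenvectors to any prescribed order in $\phi$.

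We use the known result that the lowest band lies at $-4J+J\phi+O(\phi^2)$ and is separated from the others by $2J\phi+O(\phi^2)$ [18]. It follows that the $n=0$ vector approximates the true Bloch vector to any order. Acting on it with $w$ or $w^\dagger$ gives a finite sum of the other approximate eigenvectors, again to any order. Since $h$ is bounded and the reduced resolvent is $O(1/\phi)$, the moments of $\nu_\pm$ of orders zero to four have the expansions used above. ∎

**Plaquettes and the proof of Proposition 2.** One particle on a plaquette with flux $\Phi=4\theta$ has energies $-2J\cos(\pi l/2-\theta)$, where $l$ is the angular momentum. For $|\theta|<\pi/4$, the ground state has $l=0$.

Measured from the center of the plaquette, $(X_x\mp iX_y)/\sqrt2$ has modulus $1/2$ and changes $l$ by one unit. Each measure $\nu_\pm$ is therefore a single line, of weight $1/4$ per plaquette or $1/16$ per site. Up to the orientation of the flux, the frequencies are

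$$\omega_\pm=2J(\cos\theta\pm\sin\theta).$$

It follows that $\sigma_{\rm H}=\delta_1=0$, whereas

$$\sigma_{\rm sf}=\frac1{16}\,\frac{\omega_+^2-\omega_-^2}{\omega_+^2+\omega_-^2}=\frac{\sin2\theta}{16}.$$

Any pair of positive frequencies can be realized by a choice of $J$ and $\theta$.

Now take $|K|$ decoupled Hofstadter layers at flux $\pm1/3$ with hopping $J_0$. Fill their lowest bands and choose the sign of the flux so that the total Chern number is $K$ [19]. Their odd coefficients vanish, and their even coefficients scale as $c_{2l}=\gamma_lJ_0^{2l+2}$.

Add $M+1$ plaquette layers with squared frequencies $(\omega_+^2,\omega_-^2)=(u_i,v_i)$. Shift the energy of each layer so that a common Fermi level lies in every gap, which does not change any $c_m$. Both $c_m$ and ${\sf Ch}$ add over layers. By Eq. (18), it is enough to solve

$$\frac{(-1)^l}{32}\sum_{i=0}^{M}\left(u_i^{l+1}-v_i^{l+1}\right)=-\gamma_lJ_0^{2l+2},\qquad l=0,\dots,M.$$

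Fix distinct positive $v_i$. At $J_0=0$, the point $u=v$ is a solution. The Jacobian there is a Vandermonde matrix with rescaled rows, so it is invertible. The inverse function theorem gives positive solutions $u_i$ for all sufficiently small $J_0>0$. The resulting stack is gapped, has ${\sf Ch}=K$, and satisfies $c_0=\dots=c_M=0$. ∎

## References

[1] M. Aidelsburger *et al.*, Nat. Phys. **11**, 162 (2015); L. Asteria *et al.*, Nat. Phys. **15**, 449 (2019); J. Léonard *et al.*, Nature **619**, 495 (2023).

[2] A. Impertro *et al.*, Phys. Rev. Lett. **133**, 063401 (2024).

[3] F. A. Palm, A. Impertro, M. Aidelsburger and N. Goldman, *Extracting transport coefficients from local ground-state currents*, arXiv:2510.19742.

[4] R. Bianco and R. Resta, Phys. Rev. B **84**, 241106(R) (2011).

[5] H. P. Veiga, A. Ferreira, C. H. Lewenkopf and J. M. Viana Parente Lopes, *Local orbital magnetization and Chern markers from equilibrium local currents*, arXiv:2611.26599.

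[6] A. Auerbach, Phys. Rev. Lett. **121**, 066601 (2018); E. Z. Zhang and T. P. Devereaux, arXiv:2611.15940.

[7] R. Fan, R. Sahay and A. Vishwanath, Phys. Rev. Lett. **131**, 186301 (2023); Z.-P. Cian *et al.*, Phys. Rev. Lett. **126**, 050501 (2021).

[8] A. Kapustin and N. Sopenko, J. Math. Phys. **61**, 101901 (2020), arXiv:2006.14151.

[9] Y. Onishi and L. Fu, *Topological bound on the structure factor*, Phys. Rev. Lett. **133**, 206602 (2024).

[10] F. Weinhold, Adv. Quantum Chem. **6**, 299 (1972); X. Han, *Quantum many-body bootstrap*, arXiv:2006.06002.

[11] I. Souza, T. Wilkens and R. M. Martin, Phys. Rev. B **62**, 1666 (2000).

[12] I. Souza, R. M. Martin and M. Stengel, SciPost Phys. **18**, 127 (2025); D. Passos and I. Souza, *Electronic bounds in magnetic crystals*, arXiv:2509.16121.

[13] P. W. Claeys, M. Pandey, D. Sels and A. Polkovnikov, Phys. Rev. Lett. **123**, 090602 (2019); J. R. Finžgar *et al.*, arXiv:2503.01958; T. Kuwahara, I. Arad, L. Amico and V. Vedral, Quantum Sci. Technol. **2**, 015005 (2017).

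[14] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Secs. 5.3 and 6.2.

[15] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); M. B. Hastings and T. Koma, *ibid.* **265**, 781 (2006); B. Nachtergaele and R. Sims, *ibid.* **265**, 119 (2006).

[16] D. A. Abanin, W. De Roeck and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015).

[17] F. Harper, S. H. Simon and R. Roy, Phys. Rev. B **90**, 075104 (2014).

[18] B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **34** (1988); R. Rammal and J. Bellissard, J. Phys. France **51**, 1803 (1990).

[19] D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).
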